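\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\net}{\mathrm{net}}
\newcommand{\ov}{\overline}
\renewcommand{\div}{\operatorname{div}}

\title[Percolation and conductivity of slender fiber composites]{Percolation and conductivity of slender fiber composites\\ through a 3D-1D coupled model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stick percolation, effective conductivity, 3D-1D coupled models, Galton--Watson tree}

\begin{document}

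\begin{abstract}
We determine the effective conductivity of a Poisson system of randomly oriented conducting fibers in the limit of infinite aspect ratio, on both sides of the percolation threshold. The limit is given by a one-dimensional (1D) equation on a random tree, with an exchange term that represents the three-dimensional (3D) matrix. The result includes an insulating matrix, and it proves the excluded volume prediction that the critical number of contacts per fiber tends to one. For perfectly conducting fibers below the threshold we obtain a closed formula with a logarithmic divergence. Above the threshold, the limiting conductivity of the network grows with the mean-field exponent three.
\end{abstract}

\maketitle

\section{Introduction}

A small volume fraction of long conducting fibers, such as carbon nanotubes, can turn a poor conductor into a good one. The relevant parameter is the mean number $\theta$ of fibers that touch a given fiber. We consider two questions for fibers of large aspect ratio. At which $\theta$ does the network percolate, and what is the conductivity as a function of $\theta$ and of the contrast between fibers and matrix?

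The excluded volume argument of \cite{BAAW,BSW} predicts that the threshold tends to $\theta=1$; see \cite{Foygel} for simulations. Broman \cite{Broman} proved the corresponding order of magnitude, and Penrose \cite{Penrose} proved the analogous limit for spread-out percolation. The mean-field theory of the conductivity goes back to calculations on trees in \cite{Stinchcombe,deGennes,Straley}. It predicts cubic growth above the threshold and a logarithmic singularity below it. A rigorous limit of this type is known for networks on complete graphs \cite{GK}. For fibers that do not touch, the screening of the potential by neighboring fibers was studied formally in \cite{FS}. Rigorous results for composites concern dilute inclusions of fixed shape \cite{Almog,DG} or periodic fibers \cite{BB}; see \cite{HH1,HH2} for Stokes flow past slender bodies and trusses. As far as we know, neither the constant in the threshold nor the conductivity law has been proved for random fibers. We establish both.

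Our method starts from the 3D-1D coupling that Fritz, Jha, K\"oppl, Oden and Wohlmuth \cite{FJKOW} use for a vascular network in tissue, see also \cite{DQ}. There, an equation on a graph with Kirchhoff conditions exchanges mass with a 3D field. The exchange is driven by averages over a cylinder around each vessel and is spread over that cylinder, so that it is controlled by the energy. We use the same coupling with an artificial cylinder, whose radius is close to the spacing of the fibers. The matrix inside this cylinder plays the role of the vessel wall. The exchange term makes the network problem local, which allows us to pass to a tree. An insulating matrix is then treated by testing with the fluxes of the coupled problem for a weak exchange, together with a sprinkling argument in the manner of \cite{ABS}.

The model is set up in Section~\ref{S:Model}, and Section~\ref{S:Prelim} collects the tools. The results are stated in Section~\ref{S:Results} and proved in Sections~\ref{S:Proof1} and~\ref{S:Proof2}.

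\section{Derivation of the model}\label{S:Model}

\subsection{Setup and notation}
A fiber $z=(x_z,p_z)\in\R^3\times S^2$ has the axis $\Lambda_z=\{x_z+sp_z:|s|\le\frac12\}$ and occupies the set $F_z=\{d_z\le a\}$, where $d_z(y)=\operatorname{dist}(y,\Lambda_z)$. Let $\PP$ be a Poisson process of fibers with intensity $\mu=n\,dx\,dp$, where $dp$ is the uniform probability on $S^2$. Fibers may overlap, and $\Omega$ denotes their union. We put
\[
\theta=\pi na,\qquad \phi=\pi a^2n=\theta a,\qquad L=\log(1/a).
\]
Up to factors $1+O(a)$, $\theta$ is the mean number of fibers that meet a given one, and $\phi$ is the volume fraction.

Let $Z_z^r$ be the cylinder of radius $r$ and length one around $\Lambda_z$. We write $T_z^rU(s)$ for the mean of $U$ over its cross-section at $s$. The adjoint $T_z^{r*}g=g(s)1_{Z_z^r}/(\pi r^2)$ spreads a line density over the cylinder.

\subsection{Three-dimensional model}
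The conductivity is $c=\kappa$ in $\Omega$ and $c=1$ outside. Fix a unit vector $\xi$. We call a random $u\in H^1_{\rm loc}(\R^3)$ admissible if $\nabla u$ is stationary and square integrable with mean zero.

\begin{definition}[Effective conductivities]
With infima over admissible $u$, we set
\[
\sigma(\kappa)=\inf\E\big[c\,|\xi+\nabla u|^2\big],\qquad
\sigma_\net=\inf\E\big[1_\Omega|\xi+\nabla u|^2\big].
\]
For $\kappa=\infty$, we minimize $\E|\xi+\nabla u|^2$ subject to $\xi+\nabla u=0$ in $\Omega$.
\end{definition}

These are the usual homogenized coefficients \cite{JKO}, and $\sigma_\net$ describes an insulating matrix. By isotropy they do not depend on $\xi$. The function $\sigma(\kappa)$ increases, $\sigma(\kappa)/\kappa$ decreases, and $\sigma(\kappa)\ge\kappa\sigma_\net$. A stationary, square integrable, divergence-free field $q$ satisfies $\E[q\cdot\nabla u]=0$, and hence
\begin{equation}\label{E:Dual}
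\sigma(\kappa)\ge 2\xi\cdot\E q-\E\big[|q|^2/c\big].
\end{equation}

\subsection{One-dimensional model for the fiber network}
The following argument only motivates the model. If $u=w(s)$ on a fiber, and $\ov u(s)$ is the circumferential average of $u$ at radius $R$, then the energy per unit length inside this radius is about
\[
\kappa\pi a^2|\xi\cdot p+w'|^2+\frac{2\pi}{\log(R/a)}|w-\ov u|^2 .
\]
The spacing of the fibers is $R\approx a^{1/2}$, and beyond it we expect $\ov u\approx0$. The ratio of the two coefficients is then
\[
\lambda_a=\frac{4}{\kappa a^2L},\qquad\text{so that}\qquad \kappa\phi\lambda_a=\frac{4\pi n}{L}.
\]

The limiting network is a random metric tree $\T$ made of copies of $[-\frac12,\frac12]$. We start with a root interval $I_o$. Each interval carries a Poisson process of rate $\theta$. At each of its points we attach a new interval by a uniformly chosen point of the latter. For $\lambda>0$ we define
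\begin{equation}\label{E:S}
\En(w)=\int_\T\big(|1_{I_o}+w'|^2+\lambda w^2\big),\qquad S(\theta,\lambda)=\E\min_{w\in H^1(\T)}\En(w)\in[0,1],
\end{equation}
and $S(\theta,0)=\lim_{\lambda\downarrow0}S(\theta,\lambda)$. For the minimizer, the current $j=1_{I_o}+w'$ satisfies $j'=\lambda w$, obeys Kirchhoff's law at the junctions, and vanishes at the free ends.

\section{Analytical Preliminaries}\label{S:Prelim}

We write $x\lesssim y$ for $x\le Cy$, where $C$ never depends on $a$. The symbols $\E_0$ and $\Prob_0$ refer to a typical fiber $o$, that is, $n\E_0X_o=\E\sum_{x_z\in[0,1]^3}X_z$. By the Mecke formula, this amounts to adding to $\PP$ a fiber $o$ at the origin with uniform direction. Stationarity gives the mass transport identity $\E_0\sum_zG(o,z)=\E_0\sum_zG(z,o)$ for translation invariant $G$. If $D_zX$ is the change of $X$ when $z$ is added, then the Poincar\'e inequality states that
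\begin{equation}\label{E:Poincare}
\operatorname{Var}X\le\E\int|D_zX|^2\,\mu(dz).
\end{equation}
See \cite{LP} for these facts. For $\delta\in(0,1)$, independent marks split $\PP$ into independent processes $\PP_1,\PP_2$ of intensities $n_1=(1-\delta)n$ and $n_2=\delta n$.

Fix $\varrho\in[1,2]$. Two fibers are \emph{neighbors} if their axes have distance at most $2\varrho a$. Let $B_r(z)$ be the ball of radius $r$ in this graph; its connected components are called clusters. For two neighbors we record the parameters $s,s'$ of the feet of the common perpendicular of their lines, and its length divided by $a$.

\begin{lemma}[Local structure]\label{L:Local}
Fix $r$ and let $a\to0$.
\begin{enumerate}[label=(\roman*)]
\item All moments of $|B_r(o)|$ are bounded, also after adding a fixed number of arbitrary fibers. If $\varrho\theta<1$, the same holds for the size of the cluster of $o$.
\item With the recorded data and the directions, $B_r(o)$ converges in total variation to the first $r$ generations of $\T$ with parameter $\varrho\theta$. The scaled lengths are uniform on $(0,2\varrho)$. Given all other data and all pairs $\pm p_z$, the signs of the directions are independent and fair.
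\item Let $X_z$ be determined by $B_r(z)$ and bounded by a constant times a power of its size. For bounded $Q$, the sum $n^{-1}\sum_{x_z\in Q}X_z$ minus its mean tends to zero in every $L^p(\Prob)$, $p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(x,p)$, write $x'=x+sp-s'p'+h\,(p\times p')/|p\times p'|$. Then
\[
\mu(dz')=n|p\times p'|\,ds\,ds'\,dh\,dp'.
\]
Since $\int|p\times p'|\,dp'=\pi/4$, the set $|s|,|s'|\le\frac12$, $|h|\le2\varrho a$ has measure $\varrho\theta$. The remaining neighbors have measure $O(a)$. A breadth-first exploration is therefore dominated by a Galton--Watson process with Poisson offspring of mean $\varrho\theta+O(a)$. This gives (i).

The exploration differs from the tree only through these remaining neighbors and through common neighbors of two fibers already found. Almost surely, the limiting axes of these two fibers lie on different lines. A line through a uniform point of one of them, with an absolutely continuous direction, almost surely misses the other. So the measure of the common neighbors tends to zero. The displayed intensity is even in $p$ and in $p'$, which proves (ii).

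By (i) and \eqref{E:Poincare}, the unnormalized sum in (iii) has variance $O(n)$. The normalized sum has bounded moments by Jensen's inequality and (i).
\end{proof}

Given $m\in\mathbb N$ and $\eta>0$, we call $z$ \emph{regular} if $B_{m+1}(z)$ is a tree of at most $1/\eta$ fibers with the following properties. Neighbors satisfy $|p\times p'|\ge\eta$, and their axes have distance at most $2(\varrho-\eta)a$. On each axis, the feet have distance at least $\eta$ from each other and from the ends. Gluing the feet then turns $B_{m+1}(z)$ into a metric tree with root $\Lambda_z$. By Lemma~\ref{L:Local}, $\epsilon_\eta=\limsup_{a\to0}\Prob_0(o\text{ is not regular})$ tends to zero with $\eta$.

\begin{lemma}[Superposition]\label{L:Super}
Let each $z$ carry a function $f^z$ on the axes of $B_m(z)$ that is bounded by a constant and determined by $B_{m+1}(z)$. Assume that $f^z$ is unchanged by rotations, and by reversing directions while keeping the recorded data. Then $f=\sum_z(\xi\cdot p_z)f^z$ satisfies
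\[
\E_0\int_{\Lambda_o}f^2=\frac13\E_0\int_{B_m(o)}(f^o)^2+o(1),\qquad
\E_0\int_{\Lambda_o}f\,p_o=\frac\xi3\,\E_0\int_{\Lambda_o}f^o+o(1).
\]
\end{lemma}

\begin{proof}
Expand the sums. By Lemma~\ref{L:Local}(i) and (ii), the terms with the directions of two different fibers have total expectation $o(1)$. For the other terms, use mass transport and average $p_o\otimes p_o$ over rotations.
\end{proof}

Let $S_m^-$ be defined as in \eqref{E:S} on the first $m$ generations of $\T$. Let $S_m^+$ be defined with functions on $\T$ that vanish on all later generations.

\begin{lemma}[Truncation]\label{L:Trunc}
For $\lambda>0$ we have $S_m^-\uparrow S$ and $S_m^+\downarrow S$. Moreover, $S$ is continuous in $\theta$.
\end{lemma}

\begin{proof}
The first limit follows from weak compactness in $H^1$ on finite subtrees. The expected number of intervals of generation $k+1$ within distance $t$ of $I_o$ is at most $\theta^{k+1}(2t)^k/k!$. So bounded sets meet finitely many intervals. Functions with bounded support are dense in $H^1(\T)$, which gives the second limit. Finally, $S_m^\pm$ are continuous in $\theta$, so $S$ is both lower and upper semicontinuous.
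\end{proof}

On the tree of a regular fiber, both truncated minimizers satisfy $|w|+|w'|\le C(\eta,\lambda)$. Indeed, $\En(w)\le1$, and $w''=\lambda w$ between the feet.

\section{The conductivity law}\label{S:Results}

\begin{assumption}\label{A}
The parameter $\theta>0$ is fixed, $n=\theta/(\pi a)$, and $a\to0$. The contrast $\kappa$ may depend on $a$.
\end{assumption}

\begin{theorem}[Conductivity law]\label{T1}
Let Assumption~\ref{A} hold. If $\kappa<\infty$ and $\lambda_a\to\lambda\in[0,\infty)$, then
\[
\frac{\sigma(\kappa)}{\kappa\phi}\longrightarrow\frac{S(\theta,\lambda)}3 .
\]
For an insulating matrix, $\sigma_\net/\phi\to S(\theta,0)/3$.
\end{theorem}

\begin{theorem}[Highly conducting fibers]\label{T2}
Let Assumption~\ref{A} hold with $\theta<1$, and let $\kappa a^2L\to\infty$, where $\kappa=\infty$ is allowed. Then
\[
\sigma(\kappa)=\frac{1+o(1)}{9\,a\log(1/a)}\,\log\frac1{1-\theta}.
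\]
\end{theorem}

\begin{theorem}[Critical behavior]\label{T3}
We have $S(\theta,0)>0$ if and only if $\theta>1$. Further,
\begin{gather*}
\lim_{\lambda\downarrow0}\frac{S(\theta,\lambda)}\lambda=\frac1{12\theta}\log\frac1{1-\theta}\quad(\theta<1),\\
S(1,\lambda)\asymp\lambda\log\frac1\lambda\quad(\lambda\downarrow0),\qquad
S(\theta,0)\asymp(\theta-1)^3\quad(\theta\downarrow1).
\end{gather*}
\end{theorem}

\begin{corollary}[Excluded volume rule]\label{C}
The critical value $\theta_c(a)$ for the existence of an unbounded component of $\Omega$ tends to $1$ as $a\to0$.
\end{corollary}

The limit $a\to0$ is taken first. We make no claim about critical exponents at a fixed aspect ratio.

\section{Proof of Theorem 1}\label{S:Proof1}

We construct a potential for the upper bound and a flux for the lower bound, and then treat the insulating matrix. In the first two subsections, $\lambda_a\to\lambda>0$. We fix $m$, $\eta$ and $\delta,\gamma\in(0,\frac14)$, and put
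\[
R=a^{1/2+\gamma},\qquad\text{so that}\qquad nR^2\lesssim a^{2\gamma}.
\]
Constants may depend on $\theta,\lambda,m,\eta,\delta$, but not on $\gamma$.

\subsection{Upper bound}\label{S:Upper}

\subsubsection*{Step 1 (Potential on the network)}
Take $\varrho=1+\delta$. For regular $z$, let $w^z$ be the minimizer on the tree of $z$ that vanishes on generation $m+1$. Otherwise let $w^z=0$. Put $w=\sum_z(\xi\cdot p_z)w^z$. Then $|w|+|w'|\lesssim N_z=|B_m(z)|$ on $\Lambda_z$. Lemma~\ref{L:Super}, applied to $1_{\Lambda_z}+(w^z)'$ and to $w^z$, gives
\begin{equation}\label{E:Up1}
\limsup_{a\to0}\E_0\int_{\Lambda_o}\big(|\xi\cdot p_o+w'|^2+\lambda w^2\big)\le\tfrac13S_m^+(\varrho\theta,\lambda)+\epsilon_\eta .
\end{equation}

\subsubsection*{Step 2 (Extension)}
Let $\pi_zy$ be the point of $\Lambda_z$ nearest to $y$. Define
\begin{gather*}
v_z(y)=w|_{\Lambda_z}(\pi_zy)-\xi\cdot(y-\pi_zy),\qquad D=\max\{a,\min_zd_z\},\\
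\psi_z=\Big(1+\delta-\frac{\max\{a,d_z\}}D\Big)_+,\qquad \zeta_z=\frac{\psi_z}{\sum_{z'}\psi_{z'}},\qquad
u=\frac{\log_+(R/D)}{\log(R/a)}\sum_z\zeta_zv_z .
\end{gather*}
The denominator of $\zeta_z$ is at least $\delta$. Put $N(y)=\sum_{d_z(y)\le2R}N_z$. Since $nR^2\lesssim1$, the Mecke formula and Lemma~\ref{L:Local}(i) bound all moments of $N(y)$, also under $\Prob_0$. Where $D\le R$, we have $|\nabla\zeta_z|\lesssim N/D$. In particular, $u$ is stationary and admissible.

We call $y$ \emph{shared} if two fibers satisfy $d_z(y)<2D(y)$. For $d_o(y)\le R$,
\begin{equation}\label{E:Shared}
\Prob_0(y\text{ is shared})\lesssim n\max\{a,d_o(y)\}^2 .
\end{equation}

\subsubsection*{Step 3 (Energy in the fibers)}
At an unshared point of $F_z$, the field $\xi+\nabla u$ equals $(\xi\cdot p_z+w')p_z$ in the cylinder and zero in the caps. At a shared point $y\in\Omega$, any two fibers $z,z'$ with nonzero weights are neighbors. If some $w^{z''}$ is nonzero on one of them, then both lie in the regular tree of $z''$. In that case $\pi_zy$ and $\pi_{z'}y$ are within $Ca$ of the glued feet. Hence $|v_z-v_{z'}|\lesssim aN$ and $|\nabla u|\lesssim N^3$. By \eqref{E:Shared} and the Cauchy--Schwarz inequality,
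\begin{equation}\label{E:Up2}
\E\big[1_\Omega|\xi+\nabla u|^2\big]\le\phi\Big(\E_0\int_{\Lambda_o}|\xi\cdot p_o+w'|^2+o(1)\Big).
\end{equation}

\subsubsection*{Step 4 (Energy in the matrix)}
Assign a point with $a<D<R$ to its nearest axis $\Lambda_z$. If the point is unshared, then
\[
|\nabla u|\le\frac{|w(\pi_zy)|}{D\log(R/a)}+CN .
\]
If it is shared, then $|\nabla u|\lesssim N^3/D$. Per fiber, the shared points beside the axis contribute at most $C\int_a^R(nr^2)^{1/2}r^{-1}dr\lesssim a^\gamma$. The two half-balls at the ends contribute $O(R)$. Since $\log(R/a)=(\frac12-\gamma)L$ and $n/L\to\infty$, we obtain
\begin{equation}\label{E:Up3}
\E\big[1_{\Omega^c}|\xi+\nabla u|^2\big]\le\frac{4\pi n}{(1-2\gamma)L}\Big(\E_0\int_{\Lambda_o}w^2+o(1)\Big).
\end{equation}
Add \eqref{E:Up3} to $\kappa$ times \eqref{E:Up2}, and use \eqref{E:Up1}. Then let $\gamma\to0$, $\eta\to0$, $m\to\infty$ and $\delta\to0$, in this order. Lemma~\ref{L:Trunc} yields $\limsup\sigma(\kappa)/(\kappa\phi)\le S(\theta,\lambda)/3$.

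\subsection{Lower bound}\label{S:Lower}
From now on $\varrho=1$. In Steps 1--3 we use only $\PP_1$, and graphs and typical fibers refer to it.

\subsubsection*{Step 1 (Flux in the network)}
For regular $z$, let $w^z$ be the free minimizer on $B_m(z)$ and let $j^z=1_{\Lambda_z}+(w^z)'$. Otherwise set both to zero. Testing the equation with $w^z$ and with $1$ gives
\[
\int\big((j^z)^2+\lambda(w^z)^2\big)=\int_{\Lambda_z}j^z=\En(w^z),\qquad\int w^z=0
\]
for regular $z$. Put $w=\sum(\xi\cdot p_z)w^z$, $j=\sum(\xi\cdot p_z)j^z$ and $\widehat S=\frac13\E_0\int_{\Lambda_o}j^o$. By Lemma~\ref{L:Super},
\begin{equation}\label{E:Low1}
\E_0\int_{\Lambda_o}(j^2+\lambda w^2)=\widehat S+o(1),\qquad\E_0\int_{\Lambda_o}jp_o=\widehat S\xi+o(1).
\end{equation}
Moreover, $\liminf\widehat S\ge\frac13S_m^-((1-\delta)\theta,\lambda)-\epsilon_\eta$.

The divergence of the axial field $\sum_zp_zT_z^{a*}j$ consists of $\sum_zT_z^{a*}(\lambda w)$ and of measures on the cross-sections at the feet. By Kirchhoff's law, these measures come in pairs with opposite masses. Each pair lies in the union $O\subset\Omega$ of two balls of radius $a$ whose centers have distance at most $2(1-\eta)a$. By the trace and Poincar\'e inequalities in $W^{1,1}(O)$, the means of a function $f$ over the two cross-sections differ by at most $Ca^{-2}\|\nabla f\|_{L^1(O)}$. By duality, a pair of unit masses is the divergence of a field supported in $\ov O$ and bounded by $Ca^{-2}$.

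Subtracting these junction fields gives a stationary $q^1$, supported in $\Omega$, with
\begin{equation}\label{E:Low2}
\begin{gathered}
\div q^1=\sum_zT_z^{a*}(\lambda w),\qquad \E q^1=n_1(\widehat S\xi+o(1)),\\
\pi a^2\E|q^1|^2=n_1\Big(\E_0\int_{\Lambda_o}j^2+o(1)\Big).
\end{gathered}
\end{equation}
Indeed, by the Mecke formula, the junction fields contribute $O(n/a)$ to the second moment. Products of the axial fields of different fibers contribute $O(n^2)$.

\subsubsection*{Step 2 (Exchange through the cylinders)}
In cylindrical coordinates around each axis, put
\[
q^2=-\sum_z\lambda w(s)\Big(\min\Big\{\frac{r^2}{a^2},1\Big\}-\min\Big\{\frac{r^2}{R^2},1\Big\}\Big)\frac{e_r}{2\pi r}\,1_{|s|<1/2}.
\]
Then $\E q^2=0$ and
\[
\div(q^1+q^2)=\rho:=\sum_zT_z^{R*}(\lambda w).
\]
Products of different fibers contribute $O(n^2R^2)=o(n)$ to the second moment. Hence
\begin{equation}\label{E:Low3}
\E|q^2|^2\le\frac{n_1L}{4\pi}\Big(\lambda^2\E_0\int_{\Lambda_o}w^2+o(1)\Big).
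\end{equation}

\subsubsection*{Step 3 (The remaining source)}
The field $\rho$ is stationary with mean zero. By \eqref{E:Poincare}, for a Fourier multiplier $\mathsf b$,
\begin{equation}\label{E:Spec}
\E|\mathsf b(-i\nabla)\rho|^2\lesssim n\,\E\int_{\R^3}|\mathsf b(k)|^2\,|\widehat{D_o\rho}(k)|^2\,dk .
\end{equation}
Here $D_o\rho$ is a sum of terms $T_z^{R*}g_z$ over $z\in B_{2m+1}(o)$, with $|g_z|\lesssim|B_{2m+1}(o)|$. Its total mass is zero, so $\E|\widehat{D_o\rho}(k)|^2\lesssim|k|^2$.

The transform of $T_z^{r*}g$ has modulus $|\hat g(k\cdot p_z)\beta(r|k_\perp|)|$. Here $k_\perp$ is the component orthogonal to $p_z$, and $\beta(t)=2J_1(t)/t$. Integrating first over $k_\perp$, we find for $1\le K\le1/r$ that
\begin{equation}\label{E:Fourier}
\int_{|k|\le K}|\widehat{T_z^{r*}g}|^2\lesssim K^2\|g\|_{L^2}^2,\qquad
\int_{|k|>K}\frac{|\widehat{T_z^{r*}g}|^2}{|k|^2}\lesssim\Big(1+\log\frac1{Kr}\Big)\|g\|_{L^2}^2 .
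\end{equation}
Take $K=a^{-1/2+\gamma}$, and split $\rho=\rho_<+\rho_>$ at the frequency $|k|=K$. Then
\begin{equation}\label{E:Low4}
\E|\nabla\Delta^{-1}\rho_>|^2\lesssim n(1+\gamma L).
\end{equation}

\subsubsection*{Step 4 (Screening)}
The fibers of $\PP_2$ absorb $\rho_<$. Let $\Pi$ subtract the mean on $[-\frac12,\frac12]$. The operator $\int T_z^{a*}\Pi T_z^a\,dx\,dp$ is the Fourier multiplier
\[
\mathsf m(k)=\int\beta(a|k_\perp|)^2\Big(1-\frac{\sin^2(k\cdot p/2)}{(k\cdot p/2)^2}\Big)dp ,
\]
and $\mathsf m(k)\gtrsim\min\{1,|k|^2\}$ for $|k|\le K$. Put $\psi=(n_2\mathsf m)^{-1}\rho_<$. By \eqref{E:Spec} and \eqref{E:Fourier},
\[
\E\psi^2\lesssim\frac1n\Big(K^2+\int_{|k|\le1}|k|^{-2}dk\Big)\lesssim a^{2\gamma}.
\]
For $z\in\PP_2$, let $g_z=-\Pi T_z^a\psi$ and $j_z(s)=\int_{-1/2}^sg_z$, which vanishes at both ends. Set $q^3=\sum_{z\in\PP_2}p_zT_z^{a*}j_z$. Since $\psi$ is independent of $\PP_2$,
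\[
|\E q^3|=o(n),\qquad\pi a^2\E|q^3|^2=o(n),\qquad\div q^3=-\rho_<+\rho'.
\]
Here, conditionally on $\PP_1$, $\rho'$ is the compensated Poisson integral of $T_z^{a*}g_z$. Its variance formula and \eqref{E:Fourier} give $\E|\nabla\Delta^{-1}\rho'|^2\lesssim nL\,\E\psi^2=o(nL)$. Thus $q^4=-\nabla\Delta^{-1}(\rho_>+\rho')$ is stationary with mean zero, and \eqref{E:Low4} yields
\begin{equation}\label{E:Low5}
\E|q^4|^2\lesssim nL(\gamma+o(1)).
\end{equation}

\subsubsection*{Step 5 (Adding)}
The field $q=\kappa\pi a^2(q^1+q^2+q^3+q^4)$ is divergence-free. Only $q^2$ and $q^4$ are present outside $\Omega$. Inside $\Omega$ they are negligible, since $a^2nL=o(n)$. Insert $q$ into \eqref{E:Dual}, and use \eqref{E:Low1}--\eqref{E:Low3}, \eqref{E:Low5} and $\kappa\pi a^2=4\pi/(\lambda_aL)$. We get
\[
\frac{\sigma(\kappa)}{\kappa\phi}\ge(1-\delta)\Big(2\widehat S-\E_0\int_{\Lambda_o}(j^2+\lambda w^2)\Big)-C\sqrt\gamma-o(1)=(1-\delta)\widehat S-C\sqrt\gamma-o(1).
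\]
Sending the parameters to their limits in the same order as before proves Theorem~\ref{T1} for $\lambda>0$.

\subsection{Insulating matrix}
By monotonicity, the upper bounds for $\lambda=0$ and for $\sigma_\net$ follow from the case $\lambda>0$. Since $\sigma(\kappa)\ge\kappa\sigma_\net$, it remains to prove
\begin{equation}\label{E:Goal}
\liminf\sigma_\net/\phi\ge S(\theta,0)/3 .
\end{equation}
On a finite tree with $N$ intervals, $\min\En\le\lambda N$: take $w=-s$ on the root, continued by constants. So $S(\theta,0)=0$ for $\theta\le1$, and we may assume $\theta>1$. We fix $\delta$ with $(1-\delta)\theta>1$.

A fiber of $\PP_1$ is called \emph{$r$-large} if its ball of radius $r$ in the graph of $\PP_1$ has at least $r^4$ members. On the limiting tree, the indicator of this event converges almost surely, as $r\to\infty$, to the indicator of survival. This follows from the Kesten--Stigum theorem \cite{LyP}. Let $P_\infty>0$ be the survival probability.

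For $U\in H^1_{\rm loc}$, let $U_z$ be its mean over $F_z$, and let $e_z=(\pi a^2)^{-1}\int_{F_z}|\nabla U|^2$. By the Poincar\'e inequality, the variance of $U$ on $F_z$ is at most $Ce_z$. Also, its mean over a ball of radius $a/t$ in $F_z$ differs from $U_z$ by at most $C_te_z^{1/2}$. Call a fiber \emph{$t$-bad} if it has more than $t$ neighbors in $\PP$, or a neighbor at axis distance above $2(1-1/t)a$. This event has probability at most $C/t+O(a)$. For neighbors that are not $t$-bad,
\begin{equation}\label{E:Jump}
|U_z-U_{z'}|\le C_t(e_z+e_{z'})^{1/2}.
\end{equation}
The fibers that are not $t$-bad cover each point at most $t+1$ times.

\begin{lemma}[Connectivity]\label{L:Conn}
Let $Q$ be a cube of side $1/4$ and let $\eps>0$. For every sufficiently large $r$ there are a constant $M$, a bounded neighborhood $Q^+$ of $Q$, and events with the following properties. They depend only on the fibers centered in $Q^+$, and their probability tends to one as $a\to0$. On them,
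\[
\min_{z\in A}U_z-\max_{z\in B}U_z\le Me^{1/2},\qquad e=\phi^{-1}\int_{\Omega\cap Q^+}|\nabla U|^2,
\]
for every $U$ and all sets $A,B$ of at least $\eps n$ $r$-large fibers centered in $Q$.
\end{lemma}

\begin{proof}
All events below have probability tending to one. Let $V$ be the set of fibers of $\PP_1$ centered in $Q$. Let $N_A(z)$ be the number of neighbors in $A$ of a test fiber $z$. The mean and the variance of $\int N_V^4\,d\mu$ are $O(n)$ by \eqref{E:Poincare}. So we may assume $\int N_V^4\,d\mu\le Cn$.

Two axes centered in $Q$ in general position are joined by an open family of transversal segments of length less than one. Their common neighbors therefore have $\mu$-measure at least $cna^2$ for small $a$, with $c>0$ depending on the pair. By dominated convergence and the law of large numbers, there is $c_\eps>0$ such that this measure is at least $c_\eps a$ for all but $\eps^2n^2/8$ ordered pairs in $V$.

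Let $A',B'\subset V$ be disjoint with at least $\eps n/2$ members each. Then $\int N_{A'}N_{B'}\,d\mu\gtrsim_\eps n$, and the Cauchy--Schwarz inequality gives $\mu\{N_{A'}N_{B'}>0\}\gtrsim_\eps n$. Call a fiber of $\PP_2$ with neighbors in both sets a \emph{bridge}. Given $\PP_1$, the number of bridges is Poisson. So there are at least $c'n$ bridges, except with probability $\exp(-c'n/4)$. The constant $c'>0$ does not depend on $r$.

Choose a maximal family of $r$-large fibers in $V$ whose $\PP_1$-balls of radius $r$ are disjoint, and call them \emph{centers}. These balls lie among $Cr^3n$ fibers, so there are at most $Cn/r$ centers. Assign each $r$-large fiber in $V$ to a center at graph distance at most $2r$. This partitions them into cells. There are at most $4^{Cn/r}$ pairs of unions of cells. For large $r$, we may thus assume that every disjoint pair of such unions, with at least $\eps n/2$ members each, has $c'n$ bridges.

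Now consider the fibers of $\PP$ centered within distance $5r$ of $Q$. By Lemma~\ref{L:Local}(iii), we may assume that $\sum|B_{2r+1}(z)|^2\le C_rn$ and that at most $C_rn/t$ of them are $t$-bad. Call such a fiber \emph{hot} if it is $t$-bad or if $e_z>t^2e$. The bound on the overlap shows that at most $C_rn/t$ fibers are hot. Call a fiber \emph{warm} if it is within graph distance $2r+1$ of a hot one. By the Cauchy--Schwarz inequality, at most $C_rn/\sqrt t$ fibers are warm. Fix $t$ so that this number is less than $\min\{\eps n/2,c'n\}$.

By \eqref{E:Jump}, there is $\Delta=C_{r,t}e^{1/2}$ with the following property. If a member of $V$ or a bridge is not warm, then its value $U_z$ is within $\Delta$ of all values at graph distance at most $2r+1$. Let $A'$ be the union of the cells whose centers have values at least $\min_AU_z-\Delta$. Let $B'$ be the union of those whose centers have values at most $\max_BU_z+\Delta$. These sets contain the members of $A$ and $B$, respectively, that are not warm. If they intersect, the difference in the lemma is at most $2\Delta$. Otherwise they have a bridge that is not warm, and the difference is at most $4\Delta$.
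\end{proof}

Let $U=\xi\cdot y+u$ with $u$ admissible and $J=\E[1_\Omega|\nabla U|^2]\le2\phi$. Such functions suffice for \eqref{E:Goal}. We use the grid of cubes $b$ of side $h=1/8$. Stationarity now refers to $h\mathbb Z^3$, and $\E$ includes the average over one cube. All estimates below are uniform in $U$.

\subsubsection*{Step 1 (A coarse potential)}
Put $\eps_0=P_\infty(1-\delta)h^3/10$. Choose $r_0$ so large that Lemma~\ref{L:Conn} applies with $\eps_0$. We also require that, on the limiting tree, being $r$-large differs from survival with probability at most $P_\infty/10$ for all $r\ge r_0$.

Call $b$ \emph{good} if it contains at least $8\eps_0n$ centers of $r_0$-large fibers, and if the event of the lemma holds for the eight grid cubes of side $2h$ that contain $b$. For good $b$, let $\ov U_b$ be the lower median of $U_z$ over these fibers. For adjacent good cubes, the lemma gives
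\[
|\ov U_b-\ov U_{b'}|\le Ce(b)^{1/2},\qquad \E\,e(b)\le C,
\]
where $e(b)$ is the normalized energy in a fixed neighborhood of $b$.

The good cubes form a percolation with a fixed range of dependence and with density tending to one. We use the following standard consequence of the Peierls argument and of the connectedness of boundaries \cite[Lemma 2.1]{DP}. There is a unique infinite cluster $\mathcal C$ of good cubes, and $\Prob(b\notin\mathcal C)\to0$. The components of its complement, with diagonal adjacency, have diameters with uniformly exponential tails. Each has a connected boundary in $\mathcal C$.

On each such component, replace $\ov U_b$ by the value at the lexicographically first cube of its boundary. Let $\ov U$ be the multilinear interpolation of the values $\ov U_b$. Then
\[
\sup_b|\nabla\ov U|\le C\sum_{b'}1_{\operatorname{dist}(b,b')\le\ell_b}\,e(b')^{1/2},
\]
where $\ell_b$ has uniformly bounded moments. H\"older's inequality gives
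\begin{equation}\label{E:Coarse}
\big\|\sup\nolimits_b|\nabla\ov U|\big\|_{L^{3/2}(\Prob)}\le C,\qquad\E\nabla\ov U=\xi .
\end{equation}
Here the supremum is over the points of $b$. The identity holds because $W=U-\ov U$ is stationary with integrable gradient, and truncating $W$ shows that $\E\nabla W=0$.

\subsubsection*{Step 2 (Tightness)}
We claim that for each $\eps>0$ there are $r$ and $M$ such that, for small $a$,
\begin{equation}\label{E:Tight}
\E_0\big[\omega_o\,1\{\text{the cluster of }o\text{ in }\PP\text{ has more than }r\text{ fibers}\}\big]\le\eps,
\qquad\omega_z=\frac{|F_z\cap\{|W|>M\}|}{|F_z|}.
\end{equation}

We first consider large fibers. Let $\eps'>0$, and let $r'\ge r_0$ be sufficiently large. With probability tending to one, $b\in\mathcal C$, and at most $3\eps_0n$ of its $r_0$-large fibers fail to be $r'$-large. Then at least $\eps_0n$ of its $r'$-large fibers have values at least $\ov U_b$, and as many have values at most $\ov U_b$. We apply Lemma~\ref{L:Conn} with an arbitrarily small parameter, and Markov's inequality to the energy and to \eqref{E:Coarse}. This gives $M'$ such that
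\[
\Prob_0\big(o\text{ is }r'\text{-large and }|U_o-\ov U(x_o)|>M'\big)\le\eps' .
\]
Call the fibers in this event \emph{exceptional}.

If the limiting tree of $\PP$ is infinite, then almost surely one of its intervals has an infinite $\PP_1$-cluster. We may therefore fix $r$ such that the following holds for all sufficiently large $r'$ and small $a$. Up to probability $\eps/4$, if the cluster of $o$ has more than $r$ fibers, then $B_r(o)$ contains an $r'$-large fiber.

Mark the fibers that are exceptional, are $t$-bad, or satisfy $e_z>t^2$. The bound on the overlap and $J\le2\phi$ show that $o$ is marked with probability at most $\eps'+C/t+o(1)$. By mass transport and the Cauchy--Schwarz inequality, $B_r(o)$ contains a marked fiber with probability at most $C_r(\eps'+1/t)^{1/2}+o(1)$. Choose $\eps'$ and $t$ so that this is at most $\eps/4$.

Outside these two events, \eqref{E:Jump} shows that $U_o$ is within a constant of a value of $\ov U$ at distance at most $2r$. Moreover, the variance of $U$ on $F_o$ is at most $Ct^2$. By \eqref{E:Coarse}, the oscillation of $\ov U$ on that neighborhood is bounded in probability. Taking $M$ large proves \eqref{E:Tight}.

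\subsubsection*{Step 3 (Testing with the coupled flux)}
Fix $\eps,r,M$ as in \eqref{E:Tight}, and then $\lambda>0$, $m\ge r$ and $\eta$. Construct $q^1$ as in Step~1 of Subsection~\ref{S:Lower}, with two changes. We use all of $\PP$, and we set $w^z=j^z=0$ if the cluster of $z$ has at most $r$ fibers. Then \eqref{E:Low1} and \eqref{E:Low2} hold with $n$ in place of $n_1$, and
\[
\liminf\widehat S\ge\tfrac13S_m^-(\theta,\lambda)-\epsilon_\eta-\lambda r .
\]

Let $W_M$ be the truncation of $W$ at $\pm M$. On a cube, $\nabla\ov U$ lies in a fixed finite-dimensional space of polynomials. By Lemma~\ref{L:Local}(iii), the integrals of $q^1/n$ against these polynomials concentrate in $L^3(\Prob)$. So \eqref{E:Coarse} gives $\E[q^1\cdot\nabla\ov U]=n(\widehat S+o(1))$. Also $|\E[q^1\cdot\nabla W_M]|\le M\E|\div q^1|\le Mn\sqrt\lambda$. Hence
\[
n\big(\widehat S-M\sqrt\lambda-o(1)\big)\le\E\big[q^1\cdot\nabla U;\,|W|\le M\big]+\E\big[q^1\cdot\nabla\ov U;\,|W|>M\big].
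\]
By \eqref{E:Low2}, the first term is at most $n(\widehat SJ/\phi)^{1/2}+o(n)$.

In the second term, the junction fields contribute $O(na)$. The axial fields contribute on a cube $b$ at most
\[
Cn\,\sup_b|\nabla\ov U|\;X_1^{1/2}X_2^{1/2},\qquad X_1=\frac1n\sum\int_{\Lambda_z}j^2,\qquad X_2=\frac1n\sum\omega_z .
\]
The sums run over the fibers centered within distance one of $b$ whose clusters have more than $r$ members. By Lemma~\ref{L:Local}(iii) and \eqref{E:Low1}, $\E X_1^3\le C+o(1)$. By \eqref{E:Tight}, $\E X_2\le C\eps$. Since $\E X_2^5\le C$, we get $\E X_2^3\le C\eps^{1/2}$. These constants do not depend on $\eps,\lambda,m,\eta$. H\"older's inequality with the exponents $3/2,6,6$ bounds the second term by $n(C\eps^{1/12}+o(1))$.

Using $(\widehat SJ/\phi)^{1/2}\le\frac12(\widehat S+J/\phi)$, we conclude that
\[
J/\phi\ge\widehat S-2M\sqrt\lambda-C\eps^{1/12}-o(1).
\]
Take the infimum over $U$, and let $a\to0$, $\eta\to0$, $m\to\infty$, $\lambda\to0$ and $\eps\to0$, in this order. This proves \eqref{E:Goal} and completes the proof of Theorem~\ref{T1}. \qed

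\section{Proofs of the remaining results}\label{S:Proof2}

\subsection{Proof of Theorem 3}

\subsubsection*{Step 1 (Below the threshold)}
Let $\theta<1$. Let $\tau$ be the continuous function on $\T$ with mean zero that has slope $-1$ on $I_o$ and slope zero elsewhere. On a finite tree, $\lambda^{-1}\min\En$ increases to $\int\tau^2$ as $\lambda\downarrow0$. Hence $S/\lambda\to\chi(\theta):=\E\int_\T\tau^2$.

Let $N_i$ be the sizes of the subtrees attached to the root, and let $N=1+\sum N_i$. We write $\int\tau^2=(2N)^{-1}\iint(\tau(x)-\tau(x'))^2$ and average over the points of attachment. The Mecke formula then gives, with an independent copy $N'$ of $N$,
\[
12\chi=\E\Big[N-\frac{\sum N_i^2}N\Big]=\E N-\theta\,\E\frac{N^2}{N+N'}=1+\theta\,\E\frac{NN'}{N+N'},
\]
where we used $\E N=1/(1-\theta)$. The generating function of $N$ satisfies $G(x)=xe^{\theta(G(x)-1)}$, so $xG'=G/(1-\theta G)$. Therefore
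\[
\E\frac{NN'}{N+N'}=\int_0^1xG'(x)^2\,dx=\int_0^1\frac{g\,dg}{1-\theta g},
\qquad\chi(\theta)=\frac1{12\theta}\log\frac1{1-\theta}.
\]

\subsubsection*{Step 2 (Admittances)}
Let $Y$ be the minimum of $\int_\T(w'^2+\lambda w^2)$ subject to $w(s_0)=1$, where $s_0$ is uniform in $I_o$. For $\lambda=0$, take the decreasing limit. The subtrees, attached at the points $s_i$, have independent admittances $Y_i$ with the law of $Y$. They act on the root through the measure $\nu=\lambda\,ds+\sum Y_i\delta_{s_i}$ of total mass $Z=\lambda+\sum Y_i$.

Functions of slope $-1$ on the root give $\min\En\le\min_c\int(s-c)^2d\nu\le\lambda+\sum_{i<i'}\min\{Y_i,Y_{i'}\}$. If the root has two subtrees at distance $d$, then $\min\En\ge d^2/(d+1/Y_1+1/Y_2)$. With an independent copy $Y'$ of $Y$, it follows that
\begin{equation}\label{E:SY}
c\,\E\min\{Y,Y',1\}\le S\le\lambda+\tfrac12\theta^2\,\E\min\{Y,Y'\},
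\end{equation}
where $c>0$ is uniform for $\theta$ in compact subsets of $(0,\infty)$.

The trial functions $1-t|s-s_0|$ give $Y\le Z-(\int|s-s_0|\,d\nu)^2/(1+Z)$. The conditional mean of the integral is $Z/3$. With $f(x)=x^2/(1+x)$, we obtain
\begin{equation}\label{E:Mom}
\E f(Z)\le9\big(\lambda+(\theta-1)\E Y\big)\qquad\text{for }1\le\theta\le\tfrac{21}{20},
\end{equation}
provided $\E Y<\infty$. To verify this condition, run the same argument for the trees truncated at generation $m$, whose admittances increase to $Y$. Jensen's inequality for $f$ then bounds their means uniformly in $m$.

\subsubsection*{Step 3 (At the threshold)}
Let $\theta=1$, so that $\Prob(N\ge k)\asymp k^{-1/2}$. We have
\[
\frac{\lambda N}{1+\lambda N^2}\le Y\le\lambda N .
\]
The lower bound holds because $w\ge1-(N\int w'^2)^{1/2}$. Thus $\Prob(Y>t)\lesssim(\lambda/t)^{1/2}$ for all $t$. The reverse inequality holds for $\lambda\le t\le c\lambda^{1/2}$. For $t\ge1$, \eqref{E:Mom} gives $\Prob(Y>t)\lesssim\lambda/t$. Since $\E\min\{Y,Y'\}=\int_0^\infty\Prob(Y>t)^2dt$, the estimate \eqref{E:SY} yields $S(1,\lambda)\asymp\lambda\log(1/\lambda)$.

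\subsubsection*{Step 4 (Above the threshold)}
Let $\lambda=0$ and $\theta=1+\eps$ with small $\eps>0$. Both $Y$ and $Z$ vanish on finite trees, and the survival probability is at most $C\eps$. The Cauchy--Schwarz inequality and \eqref{E:Mom} give
\[
(\theta\,\E Y)^2\le\E f(Z)\;\E[(1+Z)1_{Z>0}]\le9\eps\,\E Y\,(C\eps+\theta\,\E Y).
\]
Hence $\E Y\lesssim\eps^2$, and \eqref{E:SY} gives $S\lesssim\E Y\,\Prob(Y'>0)\lesssim\eps^3$.

For the converse we use the usual martingale flow \cite{LyP}. Let $H_v$ be the limit of $\theta^{-k}$ times the number of descendants of the interval $v$ after $k$ generations. Then $\E H_v=1$ and $\E H_v^2=\theta/\eps$. Send the current $\theta^{-|v|}H_v$ into $v$, where $|v|$ is its generation. This flow has total current $H_o$. Its energy is at most $\mathcal D=\sum_v\theta^{-2|v|}H_v^2$, and $\E\mathcal D=\theta^2/\eps^2$.

Pairing the flow with functions of bounded support gives $Y\ge H_o^2/\mathcal D$ for every $\lambda>0$, and so also for $\lambda=0$. This proves $S(\theta,0)>0$ for all $\theta>1$. Since $\Prob(H_o>0)\lesssim\eps$, we have $\E[H_o;H_o\ge c/\eps]\ge\frac12$ for small $c$. The second moment then gives $\Prob(H_o\ge c/\eps)\gtrsim\eps$. Together with Markov's inequality for $\mathcal D$, we get $\Prob(Y\ge c'\eps)\gtrsim\eps$. Now \eqref{E:SY} yields $S\gtrsim\eps^3$. \qed

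\subsection{Proof of Theorem 2}
For fixed $\lambda>0$ and small $a$, we have $\kappa\ge4/(\lambda a^2L)$. Monotonicity and Theorem~\ref{T1} give
\[
\liminf aL\,\sigma(\kappa)\ge\frac{4\theta S(\theta,\lambda)}{3\lambda}.
\]
As $\lambda\downarrow0$, the right-hand side tends to $\frac43\theta\chi(\theta)=\frac19\log\frac1{1-\theta}$.

For the upper bound we may take $\kappa=\infty$. Choose $\varrho=1+\delta$ with $\varrho\theta<1$. Let $N_z$ be the size of the cluster of $z$, and let $b_z$ be the barycenter of its axes. We repeat the extension of Subsection~\ref{S:Upper} with $w(y)=\xi\cdot(b_z-y)$ on $\Lambda_z$. Now $v_z(y)=\xi\cdot(b_z-y)$ is the same function for neighbors, so $\xi+\nabla u=0$ in $\Omega$. The estimate \eqref{E:Up3} remains valid by Lemma~\ref{L:Local}(i).

Suppose that the cluster of $o$ has at most $m$ fibers and that all of them are regular. Then $w=\sum_z(\xi\cdot p_z)\tau^z+O(a)$ on it, where $\tau^z$ is the function $\tau$ for the root $z$. The complementary event has a negligible effect as $\eta\to0$ and then $m\to\infty$, because the cluster size has bounded moments. Lemma~\ref{L:Super} therefore gives $\E_0\int_{\Lambda_o}w^2\to\chi(\varrho\theta)/3$. Since $4\pi n=4\theta/a$, letting $\gamma,\delta\to0$ in \eqref{E:Up3} proves the matching upper bound. \qed

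\subsection{Proof of Corollary 1}
For $\theta<1$ and small $a$, all clusters are finite by Lemma~\ref{L:Local}(i).

Suppose next that all components of $\Omega$ are bounded. Consider the components $\mathcal K$ of diameter at most $t$ whose distance from the rest of $\Omega$ is at least $1/t$. With their barycenters $b_{\mathcal K}$, put
\[
u(y)=\sum_{\mathcal K}\big(1-2t\operatorname{dist}(y,\mathcal K)\big)_+\;\xi\cdot(b_{\mathcal K}-y).
\]
This function is admissible. Its energy in $\Omega$ is the volume fraction of the other components, which tends to zero as $t\to\infty$. Hence $\sigma_\net=0$. But for $\theta>1$ and small $a$, Theorems~\ref{T1} and~\ref{T3} give $\sigma_\net>0$. By ergodicity, an unbounded component then exists almost surely. Monotonicity in $\theta$ completes the proof. \qed

\section{Summary and outlook}
The conductivity of a slender fiber composite is governed by two numbers: the mean number $\theta$ of contacts and the exchange parameter $\lambda$. A 3D-1D coupling across cylinders of radius close to $a^{1/2}$ reduces the problem to the equation \eqref{E:S} on a tree. This reduction determines the limiting percolation threshold, the logarithmic divergence below it, and the cubic law above it.

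Our proofs give no rate of convergence. In particular, they do not describe the window around $\theta=1$ in which three-dimensional critical behavior is expected for fixed $a$. Contact resistances and impenetrable fibers also remain to be treated.

\end{document}
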